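\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\cas}{\mathfrak s}
\newcommand{\kcb}{\kappa_{\mathrm{cb}}}
\newcommand{\kbe}{\kappa_{\mathrm{cb}}^{\mathrm{BE}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
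\DeclareMathOperator{\Rea}{Re}
\allowdisplaybreaks[1]

\title[Finite entropic curvature of quantum Markov semigroups]
{A Two-Step Criterion for Finite Entropic Curvature\\ of Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Mielke, every finite reversible Markov chain has entropic Ricci curvature bounded from below. We show that this fails for quantum Markov semigroups in the Carlen--Maas geometry, and we determine exactly when it holds in the complete sense. The jump operators of a GNS-symmetric generator on $M_d(\C)$ define a quadratic algebra, which records the linear relations among products of two jumps. The complete entropic curvature is bounded below if and only if the quadratic element formed from the jump rates is central in this algebra. An ancilla of dimension $d+1$ detects every failure. Without any ancilla, we exhibit a primitive qutrit semigroup of curvature $-\infty$, and three is the least possible dimension. The same degeneration occurs for almost every generator with sufficiently few, but at least two, self-adjoint jumps, and for all large truncations of the thermal oscillator. We also obtain the exact, strictly weaker, criterion for a complete Bakry--\'Emery bound.
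\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

A finite reversible Markov chain is the gradient flow of its relative entropy for a transport metric built from the logarithmic mean, and lower bounds on the entropy Hessian serve as Ricci curvature bounds \cite{EM12,Mie13}. Mielke \cite{Mie13} proved that some finite bound always exists, although the metric degenerates at the boundary of the simplex. The gradient structure was extended to quantum Markov semigroups with detailed balance in \cite{CM17,MM17}. A lower curvature bound is the hypothesis of the quantum HWI inequality \cite{DR20} and of the curvature approach to complete logarithmic Sobolev inequalities \cite{BGJ22}, where a negative bound is already enough. Such bounds have been verified for special families. To our knowledge, it has remained open whether they always exist in finite dimensions.

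This paper answers the question in the negative and locates the obstruction. For the complete curvature, which is the version that tensorizes, finiteness is decided by a finite system of linear equations. Its only inputs are the jump rates and the relations among products of at most two jump operators.

\subsection{The model}
Let $M=M_d(\C)$, $d\ge2$, with $\ip xy=\tr(x^*y)$ and matrix units $E_{ab}=e_ae_b^*$, $0\le a,b\le d-1$. Let $e^{-t\LL}$ be a quantum Markov semigroup on $M$ that is GNS-symmetric for a faithful state $\sigma$. By Alicki's theorem, in the form of \cite[Theorem~3.1]{CM17}, these are the semigroups with generator
\begin{equation}\label{eq:generator}
 \LL x=Sx+xS-2\Phi(x),\qquad \Phi(x)=\sum_{j\in J}w_jv_j^*xv_j,\qquad S=\Phi(\one).
\end{equation}
Here $J$ is a finite set with an involution $j\mapsto j^*$, the weights $w_j$ are positive, and the jump operators satisfy $v_{j^*}=v_j^*$ and $\sigma v_j\sigma^{-1}=(w_j/w_{j^*})v_j$. For self-adjoint jumps, $\LL=\sum_jw_j[v_j,[v_j,\cdot\,]]$ is symmetric for the trace. The semigroup is \emph{primitive} if only scalars commute with every $v_j$. A dagger denotes the Hilbert--Schmidt adjoint.

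Put $\partial_jx=[v_j,x]$ and $\partial x=(\partial_jx)_{j\in J}$. For $\rho\ge0$, the Carlen--Maas action is
\begin{equation}\label{eq:action}
 \A(\rho,x)=\sum_j\ip{\partial_jx}{\Theta_j(\rho)\partial_jx},\qquad
 \Theta_j(\rho)\xi=\int_0^1(w_{j^*}\rho)^{1-u}\,\xi\,(w_j\rho)^u\dd u.
\end{equation}
The \emph{entropic curvature} $\kappa(\LL)$ is the supremum of all real $K$ such that
\begin{equation}\label{eq:GE}
 \A(\rho,e^{-t\LL}x)\le e^{-2Kt}\A(e^{-t\LL^\dagger}\rho,x)
 \qquad(\rho>0,\ x\in M,\ t\ge0),
\end{equation}
with $\sup\emptyset=-\infty$. For a primitive semigroup, \eqref{eq:GE} is equivalent to geodesic $K$-convexity of the relative entropy \cite[Section~10]{CM20}. By homogeneity, $\rho$ need not be normalized. Both sides are Hermitian forms in $x$ invariant under $x\mapsto x^*$, so it makes no difference whether $x$ is required to be self-adjoint.

Adding an ancilla $\C^n$ replaces $v_j$ by $v_j\otimes\one$; we keep the same symbols. Following \cite{WZ21}, the \emph{complete entropic curvature} is
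\[
 \kcb(\LL)=\inf_{n\ge1}\kappa(\LL\otimes\id_n).
\]
We shall also use two one-sided forms on families $\xi=(\xi_j)_{j\in J}$:
\[
 \A_\ell(\rho;\xi,\xi')=\sum_jw_{j^*}\tr(\xi_j^*\rho\,\xi_j'),\qquad
 \A_r(\rho;\xi,\xi')=\sum_jw_j\tr(\xi_j^*\xi_j'\rho).
\]
For $\bullet\in\{\ell,r\}$ we abbreviate $\A_\bullet(\rho;\xi,\xi)$ to $\A_\bullet(\rho,\xi)$.

\subsection{Classification of finite curvature}
The operators reachable in one and in two jumps are
\[
 V=\spn\{\one,v_j:j\in J\},\qquad V^2=\spn\{ab:a,b\in V\}.
\]
Let $W=V/\C\one$, and write $\bar a$ for the class of $a\in V$. Define
\[
 \RR=\Big\{\sum_i\bar a_i\otimes\bar b_i:\ a_i,b_i\in V,\ \sum_ia_ib_i\in V\Big\},\qquad
 \cas=\sum_jw_j\,\overline{v_j^*}\otimes\bar v_j .
\]
Thus $\RR\subset W\otimes W$ consists of the combinations of two jumps that collapse to at most one jump. Let $\Alg$ be the tensor algebra of $W$ modulo the two-sided ideal generated by $\RR$, and let $\Alg_k$ be its part of degree $k$. This is a quadratic algebra in the sense of \cite{PP05}. The element $\cas$ is central in $\Alg$ precisely when
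\begin{equation}\label{eq:central}
 \bar v\otimes\cas-\cas\otimes\bar v\in\RR\otimes W+W\otimes\RR\qquad\text{for all }v\in V.
\end{equation}

\begin{theorem}[Two-step criterion]\label{thm:main}
For every generator \eqref{eq:generator}, the following are equivalent.
\begin{enumerate}
\item $\kcb(\LL)>-\infty$.
\item $\kappa(\LL\otimes\id_{d+1})>-\infty$.
\item The element $\cas$ is central in $\Alg$.
\item There are a real $K$ and a linear map $\vec\LL$ on $M^J$ with $\vec\LL\partial=\partial\LL$ such that, with any ancilla,
\begin{equation}\label{eq:one-sided}
 \A_\bullet(\rho,e^{-t\vec\LL}\xi)\le e^{-2Kt}\A_\bullet(e^{-t\LL^\dagger}\rho,\xi)
\end{equation}
for all $\rho\ge0$, all $\xi$, all $t\ge0$, and both $\bullet=\ell$ and $\bullet=r$.
\end{enumerate}
\end{theorem}

Condition (4) is the intertwining hypothesis behind most known quantum curvature bounds. The theorem shows that this method succeeds, with some constant, whenever a complete bound exists. Unbounded curvature also occurs with no ancilla.

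\begin{theorem}[Failure in dimension three]\label{thm:qutrit}
The generator $\LL=[v_1,[v_1,\cdot\,]]+[v_2,[v_2,\cdot\,]]$ on $M_3(\C)$ with
\[
 v_1=\begin{pmatrix}0&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad
 v_2=\begin{pmatrix}0&i&0\\-i&0&-i\\0&i&0\end{pmatrix}
\]
is primitive and has $\kappa(\LL)=-\infty$. Every generator \eqref{eq:generator} on $M_2(\C)$ has $\kcb(\LL)>-\infty$.
\end{theorem}

\subsection{Bakry--\'Emery curvature and typical generators}
Let $\kbe(\LL)$ be the supremum of all $K$ for which \eqref{eq:GE} holds with every ancilla when $\A(\rho,x)$ is replaced by $\A_r(\rho,\partial x)$. This is the complete Bakry--\'Emery curvature, since $\A_r(\rho,\partial x)=\tr(\rho\,\Gamma(x))$ for the carr\'e du champ $\Gamma(x)=\sum_jw_j(\partial_jx)^*\partial_jx$.

\begin{theorem}[One-sided criterion]\label{thm:BE}
One has $\kbe(\LL)>-\infty$ if and only if $[S,V]\subset V^2$. A finite complete entropic bound implies this condition. The converse fails for every $d\ge4$.
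\end{theorem}

The next result shows that a typical generator needs on the order of $d$ jumps to have finite complete curvature.

\begin{theorem}[Typical generators]\label{thm:generic}
Let $\LL=\sum_{j=1}^m[v_j,[v_j,\cdot\,]]$. For Lebesgue-almost every $m$-tuple of self-adjoint $d\times d$ matrices:
\begin{enumerate}
\item if $2\le m\le d-1$, then $\kcb(\LL)=-\infty$;
\item if $m\ge2$ and $m^2+m+1\le d$, then $\kappa(\LL)=-\infty$;
\item if $m\ge2d-1$, then $\kcb(\LL)>-\infty$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} applies the criterion to concrete models. It recovers the finiteness statement of Mielke's theorem. It also shows that the thermal oscillator truncated to $d$ levels has $\kcb=-\infty$ for $d\ge3$, and $\kappa=-\infty$ for $d\ge11$, at every temperature.

\subsection{Relation to earlier work}
The method comes from R.~Zhang and N.~Zhang \cite{ZZ26}, who study a graph transport metric with an added Fisher reaction and prove that its entropy Hessian is bounded below exactly when the graph has diameter at most two. Their idea is to keep the nonnegative inflow part of the Hessian, to use it to absorb the singular terms layer by layer around a boundary support, and to obtain the converse from a degenerating family whose potential the inflow does not control. We follow this plan. Our layers are the range of a singular density, its image under $V$, and the orthogonal complement of that image. The singular term comes from noncommutativity of the jumps, and no reaction is added.

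Universal bounds for finite graphs were obtained after \cite{Mie13} by M\"unch, Wirth, and Zhang \cite{MWZ24} and by Kamtue, Liu, M\"unch, and Peyerimhoff \cite{KLMP}. The use of Young's inequality against the inflow in Lemma~\ref{lem:inflow} has its classical counterpart in those works.

For quantum semigroups, the intertwining method is due to Carlen and Maas \cite{CM17,CM20} and was developed in \cite{LJL20,WZ21,BGJ22,MWZ24}. It covers, among other examples, Ornstein--Uhlenbeck semigroups, depolarizing and dephasing semigroups, and certain semigroups with commuting jumps. The implication (4)$\Rightarrow$(1) in Theorem~\ref{thm:main} is due to Wirth and Zhang \cite{WZ21}, and its interpretation as an interpolation theorem is in \cite{MWZ24}. We include the short proof. The other substantive implications, (3)$\Rightarrow$(4) and (2)$\Rightarrow$(3), are new.

Uncontrolled commutator terms are familiar from hypoelliptic diffusions. On the Heisenberg group they rule out every Bakry--\'Emery bound; see \cite{DM05}. Theorem~\ref{thm:BE} is a finite-dimensional relative of that fact. The obstruction in Theorem~\ref{thm:main} is finer, because it can be present when a complete Bakry--\'Emery bound holds.

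\subsection{Proof strategy and scope}
We subtract from $\partial_j\LL x$ the two terms that cancel against the outflow of $\rho$. The inflow controls the remainder on both sides if it is a combination of maps $x\mapsto a[v,x]b$ with $a,v,b\in V$. Section~\ref{sec:hessian} shows that this is condition \eqref{eq:central}, and Section~\ref{sec:inflow} deduces the lower bound. Section~\ref{sec:boundary} computes the limit of the Hessian along densities with three separated scales. If \eqref{eq:central} fails, this limit is a nonconstant affine function on a line of potentials along which the limiting action is constant.

The classification concerns $\kcb$. For $\kappa$ we prove that \eqref{eq:central} is sufficient, and Proposition~\ref{prop:obstruction} gives a necessary condition at each boundary support. We do not claim an exact criterion for $\kappa$.

\section{The entropy Hessian and its two-step remainder}\label{sec:hessian}

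\subsection{The Hessian in an eigenbasis}
Fix $\rho>0$ and $x$, put $\xi=\partial x$, and let $\D[\tau]$ be the derivative of $\A(\cdot,x)$ at $\rho$ in a self-adjoint direction $\tau$. Differentiating \eqref{eq:GE} at $t=0$ gives $\B(\rho,x)\ge K\A(\rho,x)$, where
\begin{equation}\label{eq:hessian}
 \B(\rho,x)=\Rea\sum_j\ip{\xi_j}{\Theta_j(\rho)\partial_j\LL x}-\tfrac12\D[S\rho+\rho S]+\D[\Phi^\dagger\rho]
\end{equation}
is the entropy Hessian and $\Phi^\dagger\rho=\sum_kw_kv_k\rho v_k^*$. We call the second term the \emph{outflow} and the third the \emph{inflow}.

In an eigenbasis of $\rho$ with eigenvalues $\lambda_a$, the map $\Theta_j(\rho)$ multiplies the entry $(a,b)$ by $\theta_j(\lambda_a,\lambda_b)$, where
\[
 \theta_j(\alpha,\beta)=\int_0^1(w_{j^*}\alpha)^{1-u}(w_j\beta)^u\dd u=\theta_{j^*}(\beta,\alpha).
\]
This function is homogeneous of degree one and continuous on $[0,\infty)^2$. It vanishes if either argument is zero. Let $\theta_j^{[1]}(\alpha,\alpha';\beta)$ be its divided difference in the first variable, read as the derivative when $\alpha=\alpha'$.

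\begin{lemma}[Derivative of the action]\label{lem:derivative}
In an eigenbasis of $\rho$,
\begin{align}
 \D[\tau]={}&\sum_j\sum_{a,a',b}\theta_j^{[1]}(\lambda_a,\lambda_{a'};\lambda_b)\,
 \tau_{aa'}\,\overline{(\xi_j)_{ab}}\,(\xi_j)_{a'b}\notag\\
 &+\sum_j\sum_{a,b,b'}\theta_{j^*}^{[1]}(\lambda_b,\lambda_{b'};\lambda_a)\,
 \tau_{b'b}\,\overline{(\xi_j)_{ab}}\,(\xi_j)_{ab'}.\label{eq:DK}
\end{align}
For all $\alpha,\alpha',\beta>0$, with $\alpha\vee\alpha'=\max\{\alpha,\alpha'\}$,
\begin{equation}\label{eq:scalar}
 0\le\theta_j^{[1]}(\alpha,\alpha';\beta)\le\frac{\theta_j(\alpha\vee\alpha',\beta)}{\alpha\vee\alpha'}.
\end{equation}
\end{lemma}
\begin{proof}
Apply the Daleckii--Krein formula \cite[Theorem~V.3.3]{Bha97} to the two powers of $\rho$ in \eqref{eq:action} and integrate in $u$. This gives \eqref{eq:DK}. The function $g=\theta_j(\cdot,\beta)$ is increasing and concave with $g(0)=0$. Its slope on $[\alpha',\alpha]$ is therefore nonnegative and at most its slope on $[0,\alpha]$, which is \eqref{eq:scalar}.
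\end{proof}

\subsection{Algebraic form of the remainder}
For $v\in V$ define
\begin{equation}\label{eq:remainder}
 G_v(x)=[v,\LL x]-S[v,x]-[v,x]S,\qquad G_j=G_{v_j}.
\end{equation}
Then $G_v$ is linear in $v$ and $G_{\one}=0$. We identify linear maps on $M$ with tensors in $M\otimes M$ by $(a\otimes b)(x)=axb$. This is a bijection, so an identity between such maps remains true with any ancilla. Set
\[
 \NN=\spn\{av\otimes b-a\otimes vb:a,v,b\in V\}.
\]
Equivalently, $\NN$ is spanned by the maps $x\mapsto a[v,x]b$ with $a,v,b\in V$. The symbol $\equiv$ means congruence modulo $\NN$.

\begin{lemma}[Centrality and the remainder]\label{lem:algebra}
Let $v\in V$ and $c=[v,S]$. Then
\begin{equation}\label{eq:normal-form}
 G_v\equiv T_v:=c\otimes\one+\one\otimes c-2\,v\otimes S+2\,S\otimes v.
\end{equation}
Moreover, $G_v\in\NN$ if and only if $\bar v\otimes\cas-\cas\otimes\bar v\in\RR\otimes W+W\otimes\RR$. In that case $c\in V^2$.
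\end{lemma}
\begin{proof}
Let $\mu:V\otimes V\to M$ be multiplication, and let $R$ be its kernel. On $V^{\otimes3}$ put $\mu_{12}=\mu\otimes\id$ and $\mu_{23}=\id\otimes\mu$. Then $\NN$ is the range of $\mu_{12}-\mu_{23}$, so $\mu_{12}(t)\equiv\mu_{23}(t)$ for every $t$. Put $s=\sum_kw_kv_k^*\otimes v_k$, so that $\mu(s)=S$. By \eqref{eq:generator},
\[
 G_v=c\otimes\one+\one\otimes c-2\mu_{12}(v\otimes s)+2\mu_{23}(s\otimes v).
\]
Exchanging $\mu_{12}$ and $\mu_{23}$ gives \eqref{eq:normal-form}.

Let $U=R\otimes V+V\otimes R+V\otimes\one\otimes V$. Since $a\otimes\one-\one\otimes a\in R$, the space $U$ contains $\one\otimes V\otimes V$ and $V\otimes V\otimes\one$. Hence it contains the kernel of $V^{\otimes3}\to W^{\otimes3}$. The image of $R$ in $W\otimes W$ is $\RR$, because $t-\mu(t)\otimes\one\in R$ whenever $\mu(t)\in V$. The stated condition on $\bar v$ is thus equivalent to $v\otimes s-s\otimes v\in U$.

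Suppose that $v\otimes s-s\otimes v=r_1+r_2+\sum_ia_i\otimes\one\otimes b_i$, with $r_1\in R\otimes V$ and $r_2\in V\otimes R$. Multiplying all three factors gives $c=\sum_ia_ib_i\in V^2$. Applying $\mu_{12}$ and using $\mu_{12}(r_1)=0=\mu_{23}(r_2)$ gives
\[
 v\otimes S-S\otimes v\equiv\sum_ia_i\otimes b_i.
\]
The tensors $c\otimes\one$ and $\one\otimes c$ are also congruent to $\sum_ia_i\otimes b_i$. Hence $T_v\equiv0$.

Conversely, suppose that $T_v=\mu_{12}(t)-\mu_{23}(t)$. Every term in this equation other than $\one\otimes c$ lies in $M\otimes V^2$, so $c\in V^2$. Choose $q\in V\otimes V$ with $\mu(q)=c$, and put
\[
 t_1=2\,s\otimes v+q\otimes\one-t,\qquad t_2=2\,v\otimes s-\one\otimes q-t.
\]
Then $\mu_{12}(t_1)=\mu_{23}(t_2)$. This tensor belongs to $(M\otimes V)\cap(V\otimes M)=V\otimes V$; write it as $\sum_ia_i\otimes b_i$. With $t_0=\sum_ia_i\otimes\one\otimes b_i$ we have $t_1-t_0\in R\otimes V$ and $t_2-t_0\in V\otimes R$. Therefore $t_2-t_1\in U$, and so $v\otimes s-s\otimes v\in U$.
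\end{proof}

\section{Inflow absorption and the lower bound}\label{sec:inflow}

\subsection{One-sided estimates}
Products such as $S\xi$ are taken componentwise. For arbitrary families $\xi,\xi'$ and $\rho\ge0$,
\begin{equation}\label{eq:bochner}
\begin{split}
 \Rea\A_r(\rho;\xi,S\xi+\xi S+\xi')&-\tfrac12\A_r(\LL^\dagger\rho,\xi)\\
 &=\A_r(\rho,S^{1/2}\xi)+\A_r(\Phi^\dagger\rho,\xi)+\Rea\A_r(\rho;\xi,\xi').
\end{split}
\end{equation}
Indeed, $\Rea\tr(\xi_j^*\xi_jS\rho)=\frac12\tr(\xi_j^*\xi_j(S\rho+\rho S))$, so the outflow cancels. The same identity holds for $\A_\ell$, with $\xi S^{1/2}$ in place of $S^{1/2}\xi$.

\begin{lemma}[Absorption by the inflow]\label{lem:inflow}
Let $\vec\LL\xi=S\xi+\xi S+Z\xi$, where each $(Z\xi)_j$ is a finite sum of terms $a\xi_kb$ with $a,b\in M$. If all right coefficients $b$ lie in $V$, then \eqref{eq:one-sided} holds for $\bullet=r$. If all left coefficients $a$ lie in $V$, it holds for $\bullet=\ell$. The constant $K$ is finite and does not depend on the ancilla.
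\end{lemma}
\begin{proof}
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, the two inflow forms are
\[
 \A_r(\Phi^\dagger\rho,\xi)=\sum_{k,l}w_kw_l\|\xi_kv_l\rho^{1/2}\|_2^2,\qquad
 \A_\ell(\Phi^\dagger\rho,\xi)=\sum_{k,l}w_{k^*}w_l\|\rho^{1/2}v_l^*\xi_k\|_2^2.
\]
In the first case, expand each $b$ in terms of $\one$ and the $v_l$, and bound each $a$ by its operator norm. In the second, expand each $a$ in terms of $\one$ and the $v_l^*$, and bound each $b$ by its operator norm. Either way there is $C>0$, independent of the ancilla, such that
\[
 \A_\bullet(\rho,Z\xi)\le C\big[\A_\bullet(\rho,\xi)+\A_\bullet(\Phi^\dagger\rho,\xi)\big].
\]
Young's inequality gives
\[
 |\A_\bullet(\rho;\xi,Z\xi)|\le\frac C2\A_\bullet(\rho,\xi)+\frac1{2C}\A_\bullet(\rho,Z\xi)
 \le\frac{C+1}2\A_\bullet(\rho,\xi)+\frac12\A_\bullet(\Phi^\dagger\rho,\xi).
\]
Insert this in \eqref{eq:bochner}. With $K=-(C+1)/2$ we obtain
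\[
 \Rea\A_\bullet(\rho;\xi,\vec\LL\xi)-\tfrac12\A_\bullet(\LL^\dagger\rho,\xi)\ge K\A_\bullet(\rho,\xi).
\]
Consequently $u\mapsto e^{-2Ku}\A_\bullet(e^{-u\LL^\dagger}\rho,e^{-(t-u)\vec\LL}\xi)$ is nondecreasing on $[0,t]$. Comparing its endpoint values proves \eqref{eq:one-sided}.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of \textup{(3)$\Rightarrow$(4)$\Rightarrow$(1)$\Rightarrow$(2)} in Theorem~\ref{thm:main}]
Assume (3). By Lemma~\ref{lem:algebra}, each $G_j(x)$ is a sum of terms $a(\partial_kx)b$ with $a,b\in V$. Define $(Z\xi)_j$ by replacing $\partial_kx$ with $\xi_k$ in this sum. Then $\vec\LL\partial=\partial\LL$ by \eqref{eq:remainder}, and both parts of Lemma~\ref{lem:inflow} apply. This proves (4).

Assume (4), and fix an ancilla, $\rho>0$, and $t\ge0$. On the Hilbert space of families $\xi$, let $A$ and $B$ be the commuting positive operators
\[
 (A\xi)_j=w_{j^*}\rho\,\xi_j,\qquad(B\xi)_j=w_j\xi_j\rho.
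\]
Define $A'$ and $B'$ in the same way from $e^{-2Kt}e^{-t\LL^\dagger}\rho$. This matrix is positive definite, since $\rho$ dominates a multiple of the invariant matrix $\sigma\otimes\one$. For $Y=e^{-t\vec\LL}$, condition (4) says that $Y^*AY\le A'$ and $Y^*BY\le B'$. The analytic function
\[
 \zeta\longmapsto A^{(1-\zeta)/2}B^{\zeta/2}\,Y\,(A')^{-(1-\zeta)/2}(B')^{-\zeta/2}
\]
is bounded on the strip $0\le\Rea\zeta\le1$ and has norm at most one on its boundary. By the three-lines theorem, $Y^*A^{1-u}B^uY\le(A')^{1-u}(B')^u$ for $0\le u\le1$. Integrate in $u$, evaluate at $\partial x$, and use $Y\partial=\partial e^{-t\LL}$. The result is \eqref{eq:GE}, with $K$ independent of the ancilla. This proves (1), and (2) follows at once.
\end{proof}

\section{Boundary supports and the necessity of centrality}\label{sec:boundary}

\subsection{A three-level limit}
In this subsection an ancilla may be present. Fix $\rho_0\ge0$ with support projection $P$. Let $Q$ be the projection onto $\spn(V\ran P)$, and put
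\[
 Q_1=Q-P,\qquad Q_2=\one-Q,\qquad
 \rho_{\delta,\eta}=\rho_0+\delta Q_1+\delta\eta\,Q_2\quad(0<\delta,\eta\le1).
\]
Observe that $\Theta_j(\rho_0)\xi=P\,\Theta_j(\rho_0)(P\xi P)\,P$. Call $x$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 P(\partial_jx)Q_1=0=Q_1(\partial_jx)P\qquad(j\in J).
\end{equation}
These are the blocks on which the inflow diverges as $\delta\downarrow0$. The parameter $\eta$ serves to remove the inflow from the blocks between $Q_1$ and $Q_2$.

\begin{lemma}[Boundary limit of the Hessian]\label{lem:limit}
There is a real quadratic form $F$, depending only on $\LL$ and $\rho_0$, such that every admissible $x$ satisfies
\begin{equation}\label{eq:limit}
 \lim_{\eta\downarrow0}\lim_{\delta\downarrow0}\B(\rho_{\delta,\eta},x)
 =\Rea\sum_j\ip{\partial_jx}{\Theta_j(\rho_0)G_j(x)}+F\big(Q(\partial x)Q\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose an eigenbasis of $\rho_0$ adapted to $P,Q_1,Q_2$, with index sets $I_0,I_1,I_2$. The eigenvalues of $\rho=\rho_{\delta,\eta}$ are fixed and positive on $I_0$. They equal $\delta$ on $I_1$ and $\delta\eta$ on $I_2$. Put $\xi=\partial x$. By continuity, the first term of \eqref{eq:hessian} tends to
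\begin{equation}\label{eq:first-term}
 \Rea\sum_j\ip{\xi_j}{\Theta_j(\rho_0)\partial_j\LL x}.
\end{equation}
For the other terms we examine the first sum in \eqref{eq:DK}. The second is treated by exchanging rows and columns, which preserves \eqref{eq:admissible}.

\emph{The outflow.} For $\tau=S\rho+\rho S$, the coefficient of $S_{aa'}\overline{(\xi_j)_{ab}}(\xi_j)_{a'b}$ is
\[
 0\le(\lambda_a+\lambda_{a'})\,\theta_j^{[1]}(\lambda_a,\lambda_{a'};\lambda_b)
 \le2\theta_j(\lambda_a\vee\lambda_{a'},\lambda_b).
\]
It tends to zero as $\delta\downarrow0$ unless $b\in I_0$ and at least one of $a,a'$ lies in $I_0$. The terms with $a,a',b\in I_0$ are constant and involve only $P\xi P$. If $a,b\in I_0$ and $a'\notin I_0$, the coefficient tends to $\theta_j(\lambda_a,\lambda_b)$. Exchanging $a$ and $a'$ gives the complex conjugate terms. Including the second sum in \eqref{eq:DK}, we find that $-\frac12\D[S\rho+\rho S]$ tends to
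\[
 -\Rea\sum_j\ip{\xi_j}{\Theta_j(\rho_0)\big(S(\one-P)\xi_j+\xi_j(\one-P)S\big)}
\]
plus a quadratic form in $P\xi P$. Replacing $\one-P$ by $\one$ changes this only by another quadratic form in $P\xi P$. Together with \eqref{eq:first-term}, this produces the first term on the right of \eqref{eq:limit}.

\emph{Inflow from the two small layers.} Write $\Phi^\dagger\rho=\Phi^\dagger\rho_0+\delta\,\Phi^\dagger(Q_1+\eta Q_2)$. The second summand carries the coefficients $\delta\,\theta_j^{[1]}(\lambda_a,\lambda_{a'};\lambda_b)$. By \eqref{eq:scalar}, these are $O(\delta)$ if $a$ or $a'$ lies in $I_0$, and are at most $\eta^{-1}\theta_j(\delta,\lambda_b)$ otherwise. They all tend to zero as $\delta\downarrow0$ with $\eta$ fixed.

\emph{Inflow from the support.} Since $\Phi^\dagger\rho_0=Q(\Phi^\dagger\rho_0)Q$, only $a,a'\in I_0\cup I_1$ occur. There are three cases.

If $b\in I_0$, admissibility leaves only $a,a'\in I_0$. These terms are constant and involve only $P\xi P$.

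If $b\in I_1$, admissibility leaves only $a,a'\in I_1$. The coefficient is $\theta_j^{[1]}(\delta,\delta;\delta)=\theta_j^{[1]}(1,1;1)$, so these terms are constant and involve only $Q_1\xi Q_1$.

If $b\in I_2$ and one of $a,a'$ lies in $I_0$, the coefficient tends to zero with $\delta$ by \eqref{eq:scalar}. If $b\in I_2$ and $a,a'\in I_1$, it equals $\theta_j^{[1]}(1,1;\eta)\le\theta_j(1,\eta)$, which tends to zero with $\eta$.

Collecting the surviving quadratic forms in $Q\xi Q$ defines $F$ and proves \eqref{eq:limit}.
\end{proof}

\begin{proposition}[Obstruction at a support]\label{prop:obstruction}
Suppose that $y$ is admissible, that $Q(\partial_jz)Q=0$ for all $j$, and that
\begin{equation}\label{eq:pairing}
 \Delta:=\sum_j\ip{\partial_jy}{\Theta_j(\rho_0)G_j(z)}\ne0.
\end{equation}
Then the entropic curvature of the generator is $-\infty$.
\end{proposition}
\begin{proof}
For $h\in\C$, the potential $x=y+hz$ is admissible and $Q(\partial x)Q=Q(\partial y)Q$. Hence $\A(\rho_{\delta,\eta},x)\to\A(\rho_0,y)$. By Lemma~\ref{lem:limit}, the iterated limit of $\B(\rho_{\delta,\eta},x)$ is $b_0+\Rea(h\Delta)$, with $b_0$ independent of $h$. If \eqref{eq:GE} held for some $K$, we would have $b_0+\Rea(h\Delta)\ge K\A(\rho_0,y)$ for every $h\in\C$. This is impossible.
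\end{proof}

\subsection{Necessity with an ancilla}
A separating functional supplies $z$. It is harder to find $y$, because relations among the jumps may force $P(\partial y)P=0$ for every admissible $y$. We avoid this by placing $y$ in a separate invariant sector and coupling the two sectors through $\rho_0$.

\begin{proof}[Proof of \textup{(2)$\Rightarrow$(3)} in Theorem~\ref{thm:main}]
Suppose that $\cas$ is not central. By Lemma~\ref{lem:algebra}, there is a linear functional $X$ on $M\otimes M$ that vanishes on $\NN$ and for which the numbers $\tau_j=X(G_j)$ are not all zero.

Let $\psi\in\C^d\otimes\C^d$ be a maximally entangled unit vector. The map $b\mapsto b\psi$ is a bijection from $M$ onto $\C^d\otimes\C^d$. There is therefore an operator $z_0$ on this space with
\[
 \ip{a^*\psi}{z_0b\psi}=X(a\otimes b)\qquad(a,b\in M).
\]
It satisfies $\ip{a^*\psi}{[v,z_0]b\psi}=0$ for $a,v,b\in V$, and $\ip\psi{G_j(z_0)\psi}=\tau_j$.

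Write $\C^d\otimes\C^{d+1}=\C^d\oplus(\C^d\otimes\C^d)$; the jump operators preserve both summands. Let $P$ be the projection onto $\C^d\oplus\C\psi$, so that $\ran Q=\C^d\oplus V\psi$. For $y_0\in M$ put
\[
 y=y_0\oplus0,\qquad z=0\oplus z_0.
\]
Then $\partial_jy=P(\partial_jy)P$, so $y$ is admissible. Since $V$ is closed under adjoints, $Q(\partial_jz)Q=0$. Also $PG_j(z)P=\tau_j\psi\psi^*$.

For a unit vector $e\in\C^d$ and $r>1$, set
\[
 \chi=(e+\psi)/\sqrt2,\qquad\rho_0=P+(r-1)\chi\chi^*.
\]
The components of $\psi$ in the eigenspaces of $\rho_0$ for $r$ and $1$ are $(\psi+e)/2$ and $(\psi-e)/2$. The compression of $\Theta_j(\rho_0)(\psi\psi^*)$ to the first summand is consequently $\frac14\gamma_j\,ee^*$, where
\[
 \gamma_j=\theta_j(r,r)-\theta_j(r,1)-\theta_j(1,r)+\theta_j(1,1).
\]
As $r\to\infty$, we have $\gamma_j/r\to\theta_j(1,1)>0$. Fix $r$ so that every $\gamma_j$ is positive. With $u=\sum_j\gamma_j\overline{\tau_j}\,v_j$, the pairing \eqref{eq:pairing} is
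\[
 \Delta=\tfrac14\ip{[u,y_0]}{ee^*}=\tfrac14\ip{y_0}{[u^*,ee^*]}.
\]
The matrix $u$ is not scalar, because $X(G_u)=\sum_j\gamma_j|\tau_j|^2>0$ while $G_{\one}=0$. Choose $e$ with $[u^*,ee^*]\ne0$, and take $y_0=[u^*,ee^*]$. Then $\Delta>0$, and Proposition~\ref{prop:obstruction} gives $\kappa(\LL\otimes\id_{d+1})=-\infty$.
\end{proof}

\subsection{Obstructions without an ancilla}
\begin{proof}[Proof of Theorem~\ref{thm:qutrit}]
The matrix $v_2$ has the simple eigenvalues $0,\pm\sqrt2$, with eigenvectors $e_0-e_2$ and $e_0+e_2\mp i\sqrt2\,e_1$. The vector $v_1(e_0-e_2)=-e_2$ has a nonzero component along each of them. A matrix commuting with $v_1$ and $v_2$ is therefore scalar, so $\LL$ is primitive.

Take $\rho_0=P=E_{00}$. Then $Q=E_{00}+E_{11}$. Put
\[
 y=E_{01}+E_{10},\qquad z=E_{02}+E_{11}+E_{20}.
\]
The $(0,1)$ and $(1,0)$ entries of $[v_j,y]$ vanish, because $(v_j)_{00}=(v_j)_{11}$. Thus $y$ is admissible. Moreover,
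\[
 (\partial_1y)_{00}=0,\qquad(\partial_2y)_{00}=2i,\qquad
 \partial_1z=E_{20}-E_{02},\qquad\partial_2z=0.
\]
In particular $Q(\partial_jz)Q=0$, and
\[
 \LL z=[v_1,E_{20}-E_{02}]=E_{01}+E_{10}+E_{02}+E_{20}-E_{12}-E_{21}.
\]
It follows that $G_2(z)_{00}=[v_2,\LL z]_{00}=2i$. Hence $\Delta=4$, and $\kappa(\LL)=-\infty$ by Proposition~\ref{prop:obstruction}.

Now let $d=2$. If $\dim W\le1$, then $\Alg$ is commutative. If $\dim W=3$, then $V=M$ and $\Alg_2=0$. If $\dim W=2$, then $W$ has a basis of two anticommuting self-adjoint unitaries. In that case $\RR$ contains all symmetric tensors, so $\Alg$ is a quotient of the exterior algebra on two generators and $\Alg_3=0$. In each case $\cas$ is central, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proposition}[Vectors without two-step relations]\label{prop:free}
Let $|J|\ge2$. If the vectors $\psi$, $v_j\psi$, $v_jv_k\psi$ \textup($j,k\in J$\textup) are linearly independent for some $\psi\in\C^d$, then $\kappa(\LL)=-\infty$.
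\end{proposition}
\begin{proof}
Normalize $\psi$ and take $\rho_0=P=\psi\psi^*$. The words of length at most two in the jumps form a basis of $V^2$. Every bilinear form $X$ on $V^2\times V^2$ can be written as $X(a,b)=\ip{a^*\psi}{xb\psi}$ with a unique operator $x$ that has range in $V^2\psi$ and vanishes on $(V^2\psi)^\perp$.

Since $\cas$ has rank $|J|\ge2$, the tensors $\cas\otimes\bar v_j-\bar v_j\otimes\cas$ are nonzero. Choose a linear functional $f$ on $W^{\otimes3}$ such that the numbers $\tau_j=2f(\cas\otimes\bar v_j-\bar v_j\otimes\cas)$ are not all zero. Define $z$ by
\[
 X_z(v_jv_k,v_l)=X_z(v_j,v_kv_l)=f(\bar v_j\otimes\bar v_k\otimes\bar v_l),
\]
with value zero on all other pairs of words. Then $z\psi=z^*\psi=0$, and $X_z(av,b)=X_z(a,vb)$ for $a,v,b\in V$. Hence $Q(\partial_jz)Q=0$. Elements of $\NN$ contribute nothing to $PG_j(z)P$, so \eqref{eq:normal-form} gives
\[
 \ip\psi{G_j(z)\psi}=2X_z(S,v_j)-2X_z(v_j,S)=\tau_j.
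\]
Put $\omega_k=\ip\psi{v_k\psi}$, and define $y$ by
\[
 X_y(v_j,\one)=\tau_j,\qquad X_y(v_kv_j,\one)=\omega_k\tau_j,\qquad X_y(\one,v_jv_k)=-\tau_j\omega_k,
\]
again with value zero on the other pairs. Testing against $\psi$ and the vectors $v_k\psi$ shows that $P(\partial_jy)Q=Q(\partial_jy)P=\tau_jP$. Thus $y$ is admissible and $\Delta=\sum_j\theta_j(1,1)|\tau_j|^2>0$. Apply Proposition~\ref{prop:obstruction}.
\end{proof}

\section{The Bakry--\'Emery criterion}\label{sec:BE}

The following family separates the two curvature notions.

\begin{lemma}[A star with arbitrary rates]\label{lem:star}
Let $d\ge4$. Take the jumps $v_0=E_{00}$ and $v_j=E_{0j}+E_{j0}$, $1\le j\le d-1$, with positive weights $w_0,\dots,w_{d-1}$. Then $V^2=M$, and $\kcb(\LL)>-\infty$ if and only if $w_1=\dots=w_{d-1}$.
\end{lemma}
\begin{proof}
For $j,k\ge1$ we have $v_0v_j=E_{0j}$, $v_jv_0=E_{j0}$, and $v_jv_k=E_{jk}+\delta_{jk}E_{00}$. Hence $V^2=M$ and $\dim\RR=d^2-\dim(M/V)=d+1$. A basis of $\RR$ is
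\[
 \bar v_0\otimes\bar v_0,\qquad\bar v_0\otimes\bar v_j+\bar v_j\otimes\bar v_0\quad(j\ge1),\qquad
 \mathfrak r=\sum_{j\ge1}\bar v_j\otimes\bar v_j.
\]
If $w_1=\dots=w_{d-1}$, then $\cas\in\RR$, so $\cas$ is central.

Conversely, assume \eqref{eq:central} and set $\bar v_0$ equal to zero. With $\cas'=\sum_{j\ge1}w_j\bar v_j\otimes\bar v_j$, we obtain for each $k\ge1$ an identity
\[
 \bar v_k\otimes\cas'-\cas'\otimes\bar v_k=a\otimes\mathfrak r+\mathfrak r\otimes b
\]
with $a,b\in W$. For $l\ge1$ and $l\ne k$, compare the coefficients of $\bar v_k\otimes\bar v_l\otimes\bar v_l$. This shows that $w_l$ is the $k$th coordinate of $a$, and so does not depend on $l\ne k$. Since $d-1\ge3$ and $k$ is arbitrary, $w_1=\dots=w_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Suppose that $c=[v,S]\in V^2$ for every $v\in V$. Then $c\otimes\one\equiv\one\otimes c$. By \eqref{eq:normal-form}, $G_v$ is congruent to the map $x\mapsto2v[S,x]-2S[v,x]$. Since
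\[
 [S,x]=\sum_kw_k\big(v_k^*\,\partial_kx+(\partial_{k^*}x)\,v_k\big),
\]
each $G_j(x)$ is a sum of terms $a(\partial_kx)b$ with $a\in M$ and $b\in V$. Define $\vec\LL$ from these sums as in Section~\ref{sec:inflow}. The case $\bullet=r$ of Lemma~\ref{lem:inflow}, applied to $\xi=\partial x$, gives $\kbe(\LL)>-\infty$.

Suppose instead that $[v_j,S]\notin V^2$ for some $j$. Choose a linear functional $f$ on $M$ that vanishes on $V^2$, such that the numbers $\tau_j=f([v_j,S])$ are not all zero. The matrix $u=\sum_jw_j\overline{\tau_j}\,v_j$ is not scalar, because $f([u,S])>0$. Choose $y\in M$ with $[u,y]\ne0$. Let $\psi\in\C^d\otimes\C^d$ be maximally entangled, and put $\chi=[u,y]\psi\ne0$. Define $z$ by $zb\psi=f(b)\chi$ for $b\in M$. Then $(\partial_jz)V\psi=0$, and \eqref{eq:normal-form} gives $G_j(z)\psi=\tau_j\chi$.

Take $\rho=\psi\psi^*$ and $x=y+hz$ with real $h$. Use \eqref{eq:bochner} with $\xi=\partial x$ and $\xi'_j=G_j(x)$. The forms $\A_r(\rho,\xi)$, $\A_r(\rho,S^{1/2}\xi)$, and $\A_r(\Phi^\dagger\rho,\xi)$ do not depend on $h$. The last term of \eqref{eq:bochner} is affine in $h$, with slope
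\[
 \Rea\sum_jw_j\ip{(\partial_jy)\psi}{\tau_j\chi}=\|\chi\|^2>0.
\]
A Bakry--\'Emery estimate with constant $K$ extends to singular $\rho$ by continuity. Differentiated at $t=0$, it would bound \eqref{eq:bochner} below by $K\A_r(\rho,\xi)$. Letting $h\to-\infty$ gives a contradiction.

If $\kcb(\LL)>-\infty$, then $[S,V]\subset V^2$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:algebra}. Lemma~\ref{lem:star} with unequal weights $w_1\ne w_2$ shows that the converse fails.
\end{proof}

\section{Generators in general position}\label{sec:generic}

We use one elementary fact. If a matrix depends polynomially on real parameters and has full rank at one point, then it has full rank almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) For $v_j=E_{0j}+E_{j0}$, $1\le j\le m$, the matrices $\one,v_j,v_jv_k$ are linearly independent. Indeed, in a vanishing combination the off-diagonal entries eliminate every $v_j$ and every $v_jv_k$ with $j\ne k$. A relation $\alpha\one+\sum_j\beta_jv_j^2=0$ then gives $\beta_j=-\alpha$ and $\alpha(1-m)=0$. Independence therefore holds for almost every tuple. It means that $\RR=0$. Since $\cas$ has rank $m\ge2$, condition \eqref{eq:central} fails.

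(2) Choose orthonormal vectors $\psi$, $f_j$, $f_{jk}$ in $\C^d$, where $1\le j,k\le m$, and set
\[
 \ell_j=f_j\psi^*+\sum_kf_{jk}f_k^*,\qquad v_j=\ell_j+\ell_j^*.
\]
Then $v_j\psi=f_j$ and $v_jv_k\psi=f_{jk}+\delta_{jk}\psi$. The hypothesis of Proposition~\ref{prop:free} holds at this tuple, and hence at almost every tuple.

(3) If $m\ge d^2-1$, then $V=M$ almost everywhere, and $\Alg_2=0$. Let $2d-1\le m<d^2-1$. We first construct one tuple with $\one,v_1,\dots,v_m$ independent, $V^2=M$, and $\Alg_3=0$. The space
\[
 V_0=\spn\{\one,E_{00},E_{0j},E_{j0}:1\le j\le d-1\}
\]
is closed under adjoints, has dimension $2d$, and satisfies $V_0^2=M$. Enlarge it to an adjoint-closed space $V$ of dimension $m+1$, and choose a self-adjoint basis containing $\one$.

Since $V_0^2=M$, every element of $W\otimes W$ is congruent modulo $\RR$ to one with both factors from $V_0$. Apply this to the first two factors of a tensor of degree three, and then to the last two. It follows that $\Alg_3$ is spanned by words in $E_{00},E_{0j},E_{j0}$. A product of two such letters lies in $V_0$ unless it has the form $E_{j0}E_{0k}$. The two adjacent pairs in a word of length three cannot both have that form. Hence $\Alg_3=0$.

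It remains to express these properties as a rank condition. Let $\mu_1:\C^{m+1}\to M$ send the basis vectors to $\one,v_1,\dots,v_m$. Let $\mu_2:\C^m\otimes\C^m\to M$ send the basis tensors to $v_jv_k$. The linear map
\[
 (t,t',t'')\longmapsto\big((\mu_2\otimes\id)t+(\mu_1\otimes\id)t',\ (\id\otimes\mu_2)t+(\id\otimes\mu_1)t''\big)
\]
from $(\C^m)^{\otimes3}\oplus(\C^{m+1}\otimes\C^m)\oplus(\C^m\otimes\C^{m+1})$ to $(M\otimes\C^m)\oplus(\C^m\otimes M)$ depends polynomially on the tuple. When $\mu_1$ is injective, this map is onto if and only if the induced map
\[
 W^{\otimes3}\longrightarrow\big((M/V)\otimes W\big)\oplus\big(W\otimes(M/V)\big)
\]
is onto. The two components have kernels $\RR\otimes W$ and $W\otimes\RR$. The induced map is onto exactly when both components are onto and their kernels sum to $W^{\otimes3}$, that is, when $V^2=M$ and $\Alg_3=0$. These properties therefore hold almost everywhere, and they imply \eqref{eq:central}.
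\end{proof}

\section{Examples, consequences, and remaining questions}\label{sec:examples}

\subsection{Families with finite curvature}
\begin{proposition}[Three sufficient conditions]\label{prop:families}
One has $\kcb(\LL)>-\infty$ in each of the following cases.
\begin{enumerate}
\item $S\in V$. This includes all generators with unitary jumps.
\item $V$ is closed under commutators.
\item The jumps are the matrix units $E_{ab}$ along the oriented edges of a connected graph on $\{0,\dots,d-1\}$, together with any diagonal matrices.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), $\cas\in\RR$. In case (2), $\Alg$ is commutative.

In case (3), we compute in $\Alg$ and omit the bars. Diagonal jumps commute with one another. They annihilate the edge jumps on both sides, because the corresponding matrix products lie in $V$. Also $E_{ab}E_{a'b'}=0$ if $b\ne a'$. The element $p_a=E_{ab}E_{ba}$ does not depend on the neighbor $b$, and $\sum_ap_a=0$ because the corresponding matrices sum to $\one$.

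For an edge jump $E_{bc}$ we have $p_aE_{bc}=0$ when $a\ne b$. The relation $\sum_ap_a=0$ extends this to $a=b$. In the same way $E_{bc}p_a=0$ for all $a$. Thus every $p_a$ is central, and so is every product of two diagonal jumps. The element $\cas$ is a linear combination of these.
\end{proof}

Restricting case (3) to diagonal $\rho$ and $x$ gives the classical action of an arbitrary irreducible reversible chain. This recovers the existence of a finite bound in \cite{Mie13}.

\subsection{Thermal ladders}
Let $u=\sum_{k=1}^{d-1}u_kE_{k-1,k}$, and take the jumps $u$ and $u^*$ with weights $w_-,w_+>0$. The generator is primitive when all $u_k\ne0$, and it is GNS-symmetric for the diagonal state with $\sigma_{kk}$ proportional to $(w_+/w_-)^k$. The choice $u_k=\sqrt k$ is the truncated damped oscillator. The choice $u_k=\sqrt{k(d-k)}$ is thermal relaxation of a spin $(d-1)/2$.

\begin{proposition}[Oscillators and spins]\label{prop:ladder}
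For both choices and all $w_\pm>0$, one has $\kcb(\LL)=-\infty$ if $d\ge3$, and $\kappa(\LL)=-\infty$ if $d\ge11$.
\end{proposition}
\begin{proof}
For $0<k<d-1$, the diagonal matrices $\one,u^*u,uu^*$ are linearly independent on the levels $0,k,d-1$. For the spin, they span the polynomials of degree at most two in the level. For the oscillator, their values there are $(1,1,1)$, $(0,k,d-1)$, and $(1,k+1,0)$, with determinant $-kd$. The matrices $u,u^2,u^*,(u^*)^2$ are nonzero and occupy distinct off-diagonals. Hence $\RR=0$, and \eqref{eq:central} fails because $\cas$ has rank two.

For $d\ge11$, take $\psi=e_0+e_5+e_{d-1}$, and suppose that $a\psi=0$ with $a\in V^2$. The vectors $ae_0$, $ae_5$, and $ae_{d-1}$ have disjoint supports, so each is zero. The equation $ae_5=0$ eliminates the four off-diagonal coefficients of $a$. The independence just proved eliminates the other three. Proposition~\ref{prop:free} now applies.
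\end{proof}

The untruncated oscillator satisfies an exact intertwining relation with positive rate \cite{CM17}. No curvature bound survives these truncations, however many levels are kept. For the spin, adding the jump $[u,u^*]$ with any positive weight makes $V$ closed under commutators and restores a finite complete bound.

\subsection{What the criterion leaves open}
We have proved
\[
 \kcb(\LL)>-\infty\ \Longleftrightarrow\ \cas\text{ is central in }\Alg
 \ \Longrightarrow\ [S,V]\subset V^2\ \Longleftrightarrow\ \kbe(\LL)>-\infty,
\]
and the middle implication cannot be reversed. These statements concern finiteness and give no information about the sign of the curvature. They place no restriction on entropy decay either. Every GNS-symmetric semigroup on a matrix algebra has a positive complete modified logarithmic Sobolev constant \cite{GR22}. Our examples show that this theorem cannot be obtained in full generality from a lower curvature bound.

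Two questions remain. The first is to characterize $\kappa(\LL)>-\infty$ without an ancilla, where the vanishing of the pairing \eqref{eq:pairing} at every support is necessary but is not known to be sufficient. The second is to decide the typical behavior for $d\le m\le2d-2$ self-adjoint jumps, the range omitted from Theorem~\ref{thm:generic}.

\end{document}
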